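\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{H_{\frac{p}{2}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{A direct proof of Sobolev regularity for\\
widely degenerate parabolic equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Ambrosio and Passarelli di
Napoli on the equation
\[
u_{t}-\dive\left((|Du|-\nu)_{+}^{p-1}\frac{Du}{|Du|}\right)=f,\qquad p\geq2 .
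\]
The theorem says that $(|Du|-\nu)_{+}^{p/2}Du/|Du|$ has locally square
integrable spatial derivatives as soon as $f$ and $Df$ are integrable with the
exponent conjugate to $p+4/n$. The original proof passes through regularized
Cauchy--Dirichlet problems, two rounds of \textit{a priori} estimates, an
iteration over radii and a comparison argument. We need none of these. The
equation is tested once, and the resulting estimate is closed at a fixed
increment by an elementary pointwise inequality, which acts as a chain rule for
difference quotients.
\end{abstract}

\section{Introduction and statement of the results}

Let $\Omega\subset\R^{n}$, $n\geq2$, be a bounded domain, and let $T>0$,
$p\geq2$ and $\nu\geq0$. This paper concerns the interior regularity of weak
solutions of
\begin{equation}\label{eq:pde}
u_{t}-\dive H_{p-1}(Du)=f\qquad\text{in }\Omega_{T}=\Omega\times(0,T),
\end{equation}
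where, for $\lambda\geq1$,
\[
H_{\lambda}(\xi):=(|\xi|-\nu)_{+}^{\lambda}\,\frac{\xi}{|\xi|}
\quad\text{if }\xi\in\R^{n}\setminus\{0\},\qquad H_{\lambda}(0):=0 .
\]
There is no diffusion where $|Du|\leq\nu$, so that second order information can
be expected only for functions of $Du$ which ignore this region. The equation
models the filtration of a gas that starts to move only above a threshold
pressure gradient; see \cite[Section 1.1]{AP}.

For the stationary equation, the Sobolev regularity of $\Hp(Du)$ is due to
Brasco, Carlier and Santambrogio \cite[Theorem 4.2]{BCS}. For non-degenerate
parabolic systems of $p$-growth, spatial higher differentiability and the
ensuing integrability $Du\in L_{loc}^{p+4/n}$ can be found in the memoir of
Duzaar, Mingione and Steffen \cite{DMS}. Ambrosio and Passarelli di Napoli
\cite{AP} treated \eqref{eq:pde}, and used this gain of integrability to lower
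the summability required of $Df$ from $p'=p/(p-1)$ to $(p+4/n)'$. Later papers
deal with data in $L^{2}$ \cite{GP}, or in $L^{p'}$ with values in a Besov space
\cite{A1,A2}. They ask for less regularity in space but for more integrability
in time, and so they do not contain the result of \cite{AP}. The proofs in
\cite{A2,GP} again rest on regularization and comparison. To our knowledge, the
argument of \cite{AP} has so far been the only proof of the following theorem,
for which we offer a simpler one. The notation is explained in Section
\ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 1.1]{AP}}]\label{thm:main}
Suppose that $f\in L^{\vartheta}(0,T;W^{1,\vartheta}(\Omega))$ with
$\frac{np+4}{np+4-n}\leq\vartheta<\infty$. Then every weak solution
\[
u\in C^{0}\left((0,T);L^{2}(\Omega)\right)\cap L^{p}\left(0,T;W^{1,p}(\Omega)\right)
\]
of \eqref{eq:pde} has the property
\[
\Hp(Du)\in L_{loc}^{2}\left(0,T;W_{loc}^{1,2}(\Omega,\R^{n})\right).
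\]
Moreover, whenever
$Q_{\varrho}(z_{0})\subset Q_{R}(z_{0})\subset Q_{R_{0}}(z_{0})\Subset\Omega_{T}$,
we have
\begin{equation}\label{eq:main}
\begin{split}
\int_{Q_{\varrho/2}(z_{0})}\left|D\Hp(Du)\right|^{2}dz
&\leq c\left(\nu\,\|Df\|_{L^{\vartheta}(Q_{R_{0}})}
+\|Df\|_{L^{\vartheta}(Q_{R_{0}})}^{\frac{np+4}{np+2-n}}\right)\\
&\quad+\frac{c}{R^{2}}\left(\|Du\|_{L^{p}(Q_{R_{0}})}^{p}
+\|Du\|_{L^{p}(Q_{R_{0}})}^{2}\right),
\end{split}
\end{equation}
with $c=c(n,p,\vartheta,R_{0})$.
\end{thm}

The estimate in \cite{AP} has the further term $c\,(\nu^{p}+\nu^{2})/R^{2}$ on
the right-hand side, which does not arise here.

Our proof keeps two standard tools that are also used in \cite{AP,DMS}: the
Caccioppoli inequality for spatial difference quotients and a parabolic
interpolation inequality. The idea of pairing $Df$ with the $L^{p+4/n}$-norm of
the gradient, and of absorbing the latter, is taken from \cite{AP}. What we add
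is the pointwise inequality of Proposition \ref{prop:chain}, which allows the
absorption to be carried out on the difference quotients of $u$ itself. As a
result, we use no approximating equations, no existence theory, no preliminary
higher differentiability, no comparison estimate and no iteration lemma, and the
cases $p=2$ and $p>2$ are treated together. Apart from the Sobolev inequality
and textbook facts on Sobolev functions, everything is proved below.

The device of comparing $Du(x)$ with the values of $Du$ along the segment
$[x,x+he_{s}]$, and of absorbing the shorter increments that this produces, goes
back to Diening and Ettwein \cite{DE}. They applied it to lower order terms in
elliptic systems with Orlicz growth; see \cite{DSS} for the parabolic case. Here
it serves another purpose, namely to bound a power of the difference quotient in
a Sobolev space.

As in \cite{AP}, the existence of the time derivative is a quick consequence. We
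include it for completeness.

\begin{thm}[{\cite[Theorem 1.2]{AP}}]\label{thm:time}
In the setting of Theorem \ref{thm:main}, put $\kappa:=\min\{\vartheta,p'\}$ and
let $\Lambda$ be the right-hand side of \eqref{eq:main}. Then
$\partial_{t}u\in L_{loc}^{\kappa}(\Omega_{T})$ and
\[
\|\partial_{t}u\|_{L^{\kappa}(Q_{\varrho/2})}
\leq c\,\|f\|_{L^{\vartheta}(Q_{R_{0}})}
+c\,\|Du\|_{L^{p}(Q_{R_{0}})}^{\frac{p-2}{2}}\,\Lambda^{\frac12},
\]
with $c=c(n,p,\vartheta,R_{0})$.
\end{thm}

\subsection{Motivation}

Let us describe informally where the difficulty lies. The equation for a
difference quotient $w=\Delta_{h}u$ controls $w$ in $L^{\infty}(L^{2})$ and
$\Delta_{h}\Hp(Du)$ in $L^{2}$, up to the term $\int w\,\Delta_{h}f\,dz$. To
handle this term one needs $w$ in $L^{p+4/n}$, uniformly in $h$. By
interpolation, it would be enough to control the integral of $|w|^{p-2}|Dw|^{2}$
over the set where $|w|$ is large. However, the weight in front of $|Dw|^{2}$
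which the equation supplies depends on $Du$ at the two endpoints of the segment
$[x,x+he_{s}]$, whereas $w(x)$ is an average over the whole segment and may be
much larger. The mismatch disappears as $h\to0$, provided that the solution is
already known to be regular. This is what the approximation in \cite{AP} is for.

We use instead the following observation. If $|w(x)|$ is larger than $|Du(x)|$
and than $2\nu$, then $\Hp(Du)$ must vary along the segment. This variation is
measured by increments shorter than $h$, and those are controlled by the same
Caccioppoli inequality, with the same cut-off function.

\medskip
Section \ref{sec:prelim} fixes the notation and proves two standard lemmas.
Section \ref{sec:est} contains the pointwise inequality and the Caccioppoli
inequality. They are combined in Section \ref{sec:proof} to give Theorem
\ref{thm:main}, from which Theorem \ref{thm:time} is deduced in Section
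\ref{sec:time}.

\section{Notations and preliminaries}\label{sec:prelim}

We write $z=(x,t)$, and $D$ is the gradient in $x$. For $z_{0}=(x_{0},t_{0})$ we
set $Q_{\rho}(z_{0}):=B_{\rho}(x_{0})\times(t_{0}-\rho^{2},t_{0})$, and we
usually drop the centres. Unless otherwise indicated, $c$ is a positive constant
that depends only on $n$ and $p$ and may change from line to line. Powers with
exponent $0$ are equal to $1$. Throughout the paper,
\[
q:=p+\frac{4}{n},\qquad\gamma:=\frac{np+4}{np+2-n},
\]
so that the conjugate exponents are
\[
q'=\frac{np+4}{np+4-n},\qquad\gamma'=\frac{np+4}{n+2}=\frac{q}{1+2/n}.
\]

The first two inequalities below are essentially \cite[Lemma 4.1]{BCS}. The
third expresses the familiar fact that there is no degeneracy away from the ball
$\{|\xi|\leq\nu\}$; compare \cite[Lemma 2.8]{BDGP}.

\begin{lem}\label{lem:alg}
For all $\xi,\eta\in\R^{n}$,
\begin{align}
\left|\Hp(\xi)-\Hp(\eta)\right|^{2}
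&\leq\frac{p^{2}}{4}\,\langle H_{p-1}(\xi)-H_{p-1}(\eta),\xi-\eta\rangle,
\label{eq:mono}\\
\left|H_{p-1}(\xi)-H_{p-1}(\eta)\right|
&\leq2\max\{|\xi|,|\eta|\}^{\frac{p-2}{2}}\left|\Hp(\xi)-\Hp(\eta)\right|,
\label{eq:growth}\\
|\xi|^{\frac{p-2}{2}}\,|\xi-\eta|
&\leq2^{1+\frac{p}{2}}\left|\Hp(\xi)-\Hp(\eta)\right|
\qquad\text{if }|\xi|>2\nu.\label{eq:far}
\end{align}
\end{lem}

\begin{proof}[\bfseries Proof]
For $\lambda\geq1$ the map $H_{\lambda}$ is locally Lipschitz. At a point of
modulus $r>\nu$ its Jacobian matrix has the eigenvalue
$\lambda(r-\nu)^{\lambda-1}$ in the radial direction and $(r-\nu)^{\lambda}/r$
in all orthogonal directions, while it vanishes for $r<\nu$. Comparing
eigenvalues, we get
$|D\Hp(y)v|^{2}\leq\frac{p^{2}}{4}\langle DH_{p-1}(y)v,v\rangle$ for
$|y|\neq\nu$ and $v\in\R^{n}$. Take $v=\xi-\eta$, integrate along the segment
from $\eta$ to $\xi$ and use the Cauchy--Schwarz inequality to obtain
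\eqref{eq:mono}.

Next, $H_{p-1}$ is obtained by applying $y\mapsto|y|^{(p-2)/p}y$ to $\Hp$. On
$\{|y|\leq\rho\}$ this map has Lipschitz constant at most $2\rho^{(p-2)/p}$. The
choice $\rho=\max\{|\xi|,|\eta|\}^{p/2}$ gives \eqref{eq:growth}.

Finally, $\Hp(\xi)=\mu(|\xi|)\,\xi$, where
$\mu(r):=(r-\nu)_{+}^{(p-2)/2}(1-\nu/r)_{+}$, $\mu(0):=0$, is non-negative and
non-decreasing. With $\alpha=\mu(|\xi|)$ and $\beta=\mu(|\eta|)$, we therefore
have
\[
2\,\langle\alpha\xi-\beta\eta,\xi-\eta\rangle
=(\alpha+\beta)|\xi-\eta|^{2}+(\alpha-\beta)\left(|\xi|^{2}-|\eta|^{2}\right)
\geq\alpha\,|\xi-\eta|^{2}.
\]
If $|\xi|>2\nu$, then $\alpha\geq2^{-p/2}|\xi|^{(p-2)/2}$, and \eqref{eq:far}
follows.
\end{proof}

We also need the usual parabolic interpolation inequality, in the following
form.

\begin{lem}\label{lem:inter}
Let $B\subset\R^{n}$ be a ball, let $I$ be a bounded interval and let
$g\in L^{\infty}(I;L^{2}(B))\cap L^{p}(I;W_{0}^{1,p}(B))$. Then
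\[
\int_{B\times I}|g|^{q}\,dz\leq
c\left(\esssup_{t\in I}\int_{B}g^{2}\,dx\right)^{\frac{2}{n}}
\int_{B\times I}|g|^{p-2}|Dg|^{2}\,dz<\infty .
\]
\end{lem}

\begin{proof}[\bfseries Proof]
For $v\in C_{0}^{\infty}(B)$, the Sobolev inequality with exponent
$\frac{2n}{n+2}\in[1,n)$ and H\"older's inequality give
\[
\left\||v|^{\frac{q}{2}}\right\|_{L^{2}}
\leq c\left\||v|^{\frac{2}{n}}\,|v|^{\frac{p-2}{2}}Dv\right\|_{L^{\frac{2n}{n+2}}}
\leq c\,\|v\|_{L^{2}}^{\frac{2}{n}}\left\||v|^{\frac{p-2}{2}}Dv\right\|_{L^{2}}.
\]
The last expression is continuous on $W_{0}^{1,p}(B)$, so by Fatou's lemma the
bound extends to this space. Apply it to $v=g(\cdot,t)$, square and integrate in
$t$. The result is finite because $|g|^{p-2}|Dg|^{2}\leq|g|^{p}+|Dg|^{p}$.
\end{proof}

\begin{defn}
By a \textit{weak solution} of \eqref{eq:pde} we mean a function
$u\in C^{0}((0,T);L^{2}(\Omega))\cap L^{p}(0,T;W^{1,p}(\Omega))$ such that
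\[
\int_{\Omega_{T}}\left(u\,\partial_{t}\varphi
-\langle H_{p-1}(Du),D\varphi\rangle+f\varphi\right)dz=0
\qquad\text{for all }\varphi\in C_{0}^{\infty}(\Omega_{T}).
\]
\end{defn}

Lemma \ref{lem:inter}, applied to the product of $u$ with a cut-off function,
shows that every weak solution satisfies
\begin{equation}\label{eq:uLq}
u\in L_{loc}^{q}(\Omega_{T}).
\end{equation}

\subsection{Difference quotients}

Let $e_{s}$ be a coordinate vector of $\R^{n}$. For $h>0$ and a scalar or vector
function $F$ we put
\[
\tau_{h}F(x,t):=F(x+he_{s},t)-F(x,t),\qquad\Delta_{h}F:=\frac{\tau_{h}F}{h}.
\]
We use only the following classical facts (see \cite[Chapter 8]{Giu}). Let
$1<r<\infty$ and $F\in L^{r}(Q_{R})$. If $DF\in L^{r}(Q_{R})$ and $0<h<R/4$,
then $D\Delta_{h}F=\Delta_{h}DF$ and
\begin{equation}\label{eq:ftc}
\Delta_{h}F(x,t)=\int_{0}^{1}D_{s}F(x+\sigma he_{s},t)\,d\sigma
\end{equation}
almost everywhere in $Q_{3R/4}$, whence
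\begin{equation}\label{eq:dq}
\|\Delta_{h}F\|_{L^{r}(Q_{3R/4})}\leq\|DF\|_{L^{r}(Q_{R})}.
\end{equation}
Conversely, $D_{s}F$ belongs to $L^{r}(Q_{R/2})$ and
\begin{equation}\label{eq:conv}
\|D_{s}F\|_{L^{r}(Q_{R/2})}\leq\liminf_{h\to0^{+}}\|\Delta_{h}F\|_{L^{r}(Q_{R/2})}
\end{equation}
whenever the right-hand side is finite, because every weak limit of
$\Delta_{h}F$ equals the distributional derivative $D_{s}F$.

\section{Estimates for a fixed increment}\label{sec:est}

From now on $u$ and $f$ are as in Theorem \ref{thm:main}. We fix a cylinder
$Q_{R}=Q_{R}(z_{0})\Subset\Omega_{T}$ and a direction $e_{s}$, and we abbreviate
\[
H:=\Hp(Du),\qquad A:=H_{p-1}(Du),\qquad Q=B\times I:=Q_{3R/4}.
\]
The next proposition is the key to the paper. It does not use the equation.

\begin{prop}\label{prop:chain}
Let $0<h<R/4$ and $w:=\Delta_{h}u$. At almost every point of $Q$ where
$|w|>2\nu$, we have
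\begin{equation}\label{eq:chain}
|w|^{p-2}|Dw|^{2}\leq\frac{c}{h^{2}}
\left(|\tau_{h}H|^{2}+\int_{0}^{1}|\tau_{\sigma h}H|^{2}\,d\sigma\right).
\end{equation}
\end{prop}

\begin{proof}[\bfseries Proof]
We omit the variable $t$ and set
\[
a:=Du(x),\qquad b:=Du(x+he_{s}),\qquad
\delta:=\int_{0}^{1}|\tau_{\sigma h}H(x)|\,d\sigma,
\]
so that $h\,Dw(x)=b-a$. The function $\psi(r):=(r-\nu)_{+}^{p/2}$ is convex and
non-decreasing, and $|H|=\psi(|Du|)$. Hence \eqref{eq:ftc} and Jensen's
inequality give
\begin{equation}\label{eq:jensen}
\psi(|w(x)|)\leq\int_{0}^{1}|H(x+\sigma he_{s})|\,d\sigma\leq\psi(|a|)+\delta .
\end{equation}
On a half-line that starts at the origin and contains $a$, let $\xi$ be the
point with $|\xi|=\max\{|a|,|w(x)|\}$. By \eqref{eq:jensen} and the triangle
inequality,
\[
\left|\Hp(\xi)-\Hp(a)\right|=\psi(|\xi|)-\psi(|a|)\leq\delta,\qquad
\left|\Hp(\xi)-\Hp(b)\right|\leq\delta+|\tau_{h}H(x)|.
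\]
Since $|\xi|\geq|w(x)|>2\nu$, we may use \eqref{eq:far} with $\eta=a$ and with
$\eta=b$. This yields
\[
|w(x)|^{\frac{p-2}{2}}\,|b-a|
\leq|\xi|^{\frac{p-2}{2}}\left(|\xi-a|+|\xi-b|\right)
\leq2^{1+\frac{p}{2}}\left(2\delta+|\tau_{h}H(x)|\right).
\]
It remains to square and to note that
$\delta^{2}\leq\int_{0}^{1}|\tau_{\sigma h}H(x)|^{2}\,d\sigma$.
\end{proof}

We now choose, once and for all, a function
$\zeta\in C^{\infty}(\overline{Q})$ which vanishes near the bottom and the
lateral boundary of $Q$ and satisfies
\[
0\leq\zeta\leq1,\qquad\zeta=1\ \text{ on }Q_{R/2},\qquad
|D\zeta|^{2}+|\partial_{t}\zeta|\leq\frac{c}{R^{2}}.
\]
For $0<h<R/4$ we define
\[
E(h):=\sup_{t\in I}\int_{B}\zeta^{2}|\tau_{h}u|^{2}\,dx
+\int_{Q}\zeta^{2}|\tau_{h}H|^{2}\,dz .
\]
The differences in $E(h)$ are not divided by $h$. Therefore $E$ is bounded from
the outset:
\begin{equation}\label{eq:bounded}
E(h)\leq4\sup_{t\in I}\int_{B_{R}}u^{2}\,dx+4\int_{Q_{R}}|Du|^{p}\,dz<\infty .
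\end{equation}
The data will enter through the two numbers
\[
K:=\frac{1}{R^{2}}\int_{Q_{R}}\left(|Du|^{p}+|Du|^{2}\right)dz,\qquad
N:=\|Df\|_{L^{q'}(Q_{R})}.
\]
The following Caccioppoli inequality is the only point in the proof of Theorem
\ref{thm:main} where the equation is used.

\begin{prop}\label{prop:cacc}
For $0<h<R/4$ we have
\begin{equation}\label{eq:cacc}
\frac{E(h)}{h^{2}}\leq c\,K+c\,N\,\|\zeta\,\Delta_{h}u\|_{L^{q}(Q)}.
\end{equation}
\end{prop}

\begin{proof}[\bfseries Proof]
In a neighbourhood of $\overline{Q}$, the function $w:=\Delta_{h}u$ satisfies
\[
\partial_{t}w-\dive\Delta_{h}A=\Delta_{h}f
\]
in the sense of distributions. Mollify this identity in $(x,t)$, multiply it by
$\zeta^{2}w_{\varepsilon}$, where $w_{\varepsilon}$ is the mollification of $w$,
and integrate by parts over $Q^{t_{1}}:=Q\cap\{t<t_{1}\}$, with $t_{1}\in I$. As
$\varepsilon\to0$, we have $w_{\varepsilon}\to w$ in
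$C^{0}(\overline{I};L^{2}(B))$, in $L^{p}(I;W^{1,p}(B))$ and, by \eqref{eq:uLq},
in $L^{q}(Q)$. The mollifications of $\Delta_{h}A$ and $\Delta_{h}f$ converge in
$L^{p'}(Q)$ and $L^{q'}(Q)$, respectively. In the limit we find
\begin{equation}\label{eq:identity}
\begin{split}
&\frac{1}{2}\int_{B}(\zeta w)^{2}(x,t_{1})\,dx
+\int_{Q^{t_{1}}}\zeta^{2}\langle\Delta_{h}A,Dw\rangle\,dz\\
&\qquad=\int_{Q^{t_{1}}}\left(w^{2}\zeta\,\partial_{t}\zeta
-2\zeta w\,\langle\Delta_{h}A,D\zeta\rangle+\zeta^{2}w\,\Delta_{h}f\right)dz .
\end{split}
\end{equation}
By \eqref{eq:mono},
$\langle\Delta_{h}A,Dw\rangle\geq\frac{4}{p^{2}}|\Delta_{h}H|^{2}$. With
$m:=\max\{|Du(x,t)|,|Du(x+he_{s},t)|\}$, estimate \eqref{eq:growth} and Young's
inequality give
\[
2\zeta\,|w|\,|\Delta_{h}A|\,|D\zeta|
\leq\frac{2}{p^{2}}\,\zeta^{2}|\Delta_{h}H|^{2}+2p^{2}\,|D\zeta|^{2}m^{p-2}w^{2}.
\]
We insert these bounds into \eqref{eq:identity}, use
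$m^{p-2}w^{2}\leq m^{p}+|w|^{p}$, and take the supremum over $t_{1}\in I$ in
each of the two terms that remain on the left. The outcome is
\[
\frac{E(h)}{h^{2}}\leq\frac{c}{R^{2}}\int_{Q}\left(w^{2}+m^{p}+|w|^{p}\right)dz
+c\,\|\Delta_{h}f\|_{L^{q'}(Q)}\,\|\zeta w\|_{L^{q}(Q)}.
\]
Since $\int_{Q}m^{p}\,dz\leq2\int_{Q_{R}}|Du|^{p}\,dz$, the claim follows from
\eqref{eq:dq}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Our goal is to show that $E(h)=O(h^{2})$. We work with the non-decreasing
function
\[
S(h):=\sup_{0<\ell\leq h}E(\ell),\qquad0<h<R/4,
\]
which is finite by \eqref{eq:bounded}. We first bound the last factor in
\eqref{eq:cacc} in terms of $S(h)$, then absorb it, and finally let $h\to0$.

\begin{proof}[\bfseries Proof of Theorem \ref{thm:main}]
\textbf{Step 1: higher integrability of the difference quotients.}
Let $0<h<R/4$ and set
\[
w:=\Delta_{h}u,\qquad g:=\zeta\,(|w|-2\nu)_{+},\qquad M:=\frac{S(h)}{h^{2}}.
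\]
Then $g\in L^{p}(I;W_{0}^{1,p}(B))$ and $\sup_{t\in I}\int_{B}g^{2}\,dx\leq M$.
Almost everywhere on $\{|w|\leq2\nu\}$ we have $Dg=0$. On the rest of $Q$ we
have $g\leq|w|$ and $|Dg|\leq\zeta|Dw|+|w||D\zeta|$, and Proposition
\ref{prop:chain} applies. Thus, by Fubini's theorem and \eqref{eq:dq},
\begin{align*}
\int_{Q}g^{p-2}|Dg|^{2}\,dz
&\leq\frac{c}{h^{2}}\left(E(h)+\int_{0}^{1}\!\int_{Q}\zeta^{2}|\tau_{\sigma h}H|^{2}\,dz\,d\sigma\right)
+\frac{c}{R^{2}}\int_{Q}|w|^{p}\,dz\\
&\leq c\,(M+K).
\end{align*}
Lemma \ref{lem:inter} now gives $\int_{Q}g^{q}\,dz\leq c\,(M+K)^{1+2/n}$. Since
$\zeta|w|\leq2\nu+g$, we conclude that
\begin{equation}\label{eq:Lq}
\|\zeta\,\Delta_{h}u\|_{L^{q}(Q)}
\leq2\nu\,|Q_{R}|^{\frac{1}{q}}+c\,(M+K)^{\frac{1}{\gamma'}}.
\end{equation}

\medskip\noindent
\textbf{Step 2: absorption.}
Put
\[
L:=K+\nu\,|Q_{R}|^{\frac{1}{q}}N+N^{\gamma}.
\]
We insert \eqref{eq:Lq} into \eqref{eq:cacc} and apply Young's inequality with
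exponents $(\gamma,\gamma')$ to the product $N(M+K)^{1/\gamma'}$. This gives
$E(h)/h^{2}\leq\frac{1}{2}M+c\,L$, that is,
\[
E(h)\leq\frac{1}{2}\,S(h)+c\,L\,h^{2}\qquad\text{for all }0<h<R/4 .
\]
The right-hand side is non-decreasing in $h$, so it also bounds $E(\ell)$ for
every $\ell\leq h$, and hence it bounds $S(h)$. As $S(h)$ is finite, we obtain
\begin{equation}\label{eq:S}
S(h)\leq2\,c\,L\,h^{2}\qquad\text{for all }0<h<R/4 .
\end{equation}

\medskip\noindent
\textbf{Step 3: the limit $\boldsymbol{h\to0}$.}
Since $\zeta=1$ on $Q_{R/2}$, estimate \eqref{eq:S} implies
\begin{equation}\label{eq:DhH}
\int_{Q_{R/2}}|\Delta_{h}H|^{2}\,dz\leq c\,L\qquad\text{for all }0<h<R/4 .
\end{equation}
This holds for each direction $e_{s}$. By \eqref{eq:conv}, we get
$DH\in L^{2}(Q_{R/2})$ and
\begin{equation}\label{eq:final}
\int_{Q_{R/2}}\left|D\Hp(Du)\right|^{2}dz
\leq c(n,p)\left(K+\nu\,|Q_{R}|^{\frac{1}{q}}N+N^{\gamma}\right).
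\end{equation}
Every compact subset of $\Omega_{T}$ is covered by finitely many cylinders
$Q_{R/2}(z_{0})$ with $Q_{R}(z_{0})\Subset\Omega_{T}$, which proves the
regularity assertion. Finally, if
$Q_{\varrho}\subset Q_{R}\subset Q_{R_{0}}\Subset\Omega_{T}$, then
$Q_{\varrho/2}\subset Q_{R/2}$, $|Q_{R}|\leq|Q_{R_{0}}|$ and, by H\"older's
inequality,
\[
N\leq|Q_{R_{0}}|^{\frac{1}{q'}-\frac{1}{\vartheta}}\,\|Df\|_{L^{\vartheta}(Q_{R_{0}})},
\qquad
\int_{Q_{R}}|Du|^{2}\,dz\leq|Q_{R_{0}}|^{1-\frac{2}{p}}\,\|Du\|_{L^{p}(Q_{R_{0}})}^{2}.
\]
Therefore \eqref{eq:final} implies \eqref{eq:main}.
\end{proof}

\begin{rem}
By \eqref{eq:S}, the right-hand side of \eqref{eq:Lq} is bounded uniformly in
$h$. Hence $Du\in L_{loc}^{p+4/n}(\Omega_{T},\R^{n})$. In \cite{AP} this
integrability has to be established beforehand for the approximating solutions;
here it is a by-product.
\end{rem}

\section{The time derivative: proof of Theorem \ref{thm:time}}\label{sec:time}

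Following \cite[Section 5]{AP}, we show that the flux $A$ is weakly
differentiable in space, and then read $\partial_{t}u$ off the equation.

\begin{proof}[\bfseries Proof of Theorem \ref{thm:time}]
We have $\frac{1}{p'}=\frac{p-2}{2p}+\frac{1}{2}$. Hence \eqref{eq:growth},
H\"older's inequality and \eqref{eq:DhH} give
\[
\|\Delta_{h}A\|_{L^{p'}(Q_{R/2})}
\leq c\,\|Du\|_{L^{p}(Q_{R})}^{\frac{p-2}{2}}\,\|\Delta_{h}H\|_{L^{2}(Q_{R/2})}
\leq c\,\|Du\|_{L^{p}(Q_{R})}^{\frac{p-2}{2}}\,L^{\frac{1}{2}}
\]
for $0<h<R/4$ and every direction $e_{s}$. By \eqref{eq:conv}, a bound of the
same form holds for $\|DA\|_{L^{p'}(Q_{R/2})}$. Consequently the distribution
$\partial_{t}u=\dive A+f$ belongs to $L^{\kappa}(Q_{R/2})$. The stated estimate
follows from H\"older's inequality and from the bound
$L\leq c(n,p,\vartheta,R_{0})\,\Lambda$, which was shown at the end of Section
\ref{sec:proof}.
\end{proof}

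\end{document}
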